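\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dg}{^{\circ}}
\DeclareMathOperator{\area}{area}

\title{The degree threshold for realizing trees as Euclidean\\ minimum spanning trees in 3-space is 10}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The realization problem for Euclidean minimum spanning trees asks which abstract trees occur as the minimum spanning tree of a point set. In three dimensions, Liotta and Di Battista realized all trees of maximum degree at most $9$ in 1995, and King extended this to degree $10$ in 2006. The kissing number excludes degree $13$, which left the degrees $11$ and $12$ undecided. We settle both cases. We give an explicit tree of maximum degree $11$, and a tree of maximum degree $12$ with $145$ vertices, neither of which is a minimum spanning tree of any point set in $\R^3$, even if ties are allowed (Theorem~\ref{thm:trees}). Hence King's bound is optimal (Theorem~\ref{thm:main}). The proof combines an area inequality for the edges at one vertex with the local annulus inequality from the proof of the Kepler conjecture.
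\end{abstract}

\section{Introduction and the main result}

\subsection{Proximity constraints and packing bounds}

A proximity drawing represents a graph by points, in such a way that adjacency is governed by the distances between them. Such drawings are an established topic in graph drawing; see \citet{Brandenburg} and \citet{HLW} for background. For trees, the basic model is the following.

\begin{definition}
A \emph{realization} of a finite tree $T$ in $\R^d$ is a placement of its vertices at distinct points such that $T$ has minimum total Euclidean length among all spanning trees on these points. The minimum need not be unique.
\end{definition}

We identify the vertices with their positions. By the usual exchange criterion for minimum spanning trees, a placement is a realization if and only if it solves the system of homogeneous quadratic inequalities
\begin{equation}\label{eq:mst}
|p-q|^2\ \ge\ |x-y|^2\qquad\text{whenever the edge $xy$ lies on the path from $p$ to $q$ in $T$.}
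\end{equation}
In particular, every subtree of a realizable tree is realizable.

By \eqref{eq:mst}, two edges with a common endpoint form an angle of at least $60\dg$. The degrees are therefore bounded by the kissing number, which is $6$ in the plane and $12$ in space \citep{SvdW}. This argument looks at one vertex only. It does not decide whether vertices of large degree can be adjacent to one another throughout a tree.

\subsection{History of the realization problem and the gap between 10 and 12}

In the plane, \citet{MonmaSuri} realized every tree of maximum degree at most $5$. Some trees of maximum degree $6$ are not realizable, and \citet{EW} proved that deciding realizability for such trees is NP-hard. For recent work on the planar case see \citet{Antic}.

In space, \citet{LDB} realized every tree of maximum degree at most $9$. To our knowledge, the best result so far is the following.

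\begin{theorem}[\citealp{King}]\label{thm:king}
Every tree of maximum degree at most $10$ has a realization in $\R^3$.
\end{theorem}

The stars with $11$ and $12$ leaves are realizable as well, as the center and the vertices of a regular icosahedron show. Thus the largest degree up to which \emph{all} trees are realizable was known to be $10$, $11$ or $12$.

At most nine non-overlapping unit balls can touch a given unit ball with their centers in a closed half-space bounded by a plane through its center \citep{GFT}. This implies that at a vertex of degree $11$, one edge cannot be much longer than all the others. It says nothing about realizations whose edges shrink at a moderate rate, or at different rates in different branches.

\subsection{The main result: the threshold in three dimensions}

\begin{theorem}\label{thm:main}
All trees of maximum degree at most $\Delta$ have a realization in $\R^3$ if and only if $\Delta\le 10$.
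\end{theorem}

Let $T(n,R)$ be the rooted tree in which every vertex of depth less than $R$ has degree $n$ and every vertex of depth $R$ is a leaf. In view of Theorem~\ref{thm:king}, what we have to prove is the first part of the next statement.

\begin{theorem}\label{thm:trees}
The tree $T(11,12)$ has no realization in $\R^3$. Neither has the tree $T(12,2)$, which has $145$ vertices.
\end{theorem}

Since realizability passes to subtrees, this restricts the structure of every minimum spanning tree in space.

\begin{corollary}
In a Euclidean minimum spanning tree of a finite subset of $\R^3$, every vertex is at most $11$ edges away from a vertex of degree at most $10$, and every vertex of degree $12$ has a neighbor of degree at most $11$.
\end{corollary}

The proof follows one quantity through the tree: the ratio $\mu(v)$ of the shortest to the longest edge at a vertex $v$. If $\mu\ge t$ at all neighbors of $v$, then few of the inequalities \eqref{eq:mst} between these neighbors can be nearly tight (Proposition~\ref{prop:slack}). This spreads out the directions of the edges at $v$. A small value of $\mu(v)$ spreads them out further, and the unit sphere has limited room for the two effects together (Proposition~\ref{prop:area}). As a result, the lower bound on $\mu$ improves with each step toward the root, until we reach a contradiction.

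Estimating spherical codes by area and Euler's formula is classical; see \citet{LFT} and \citet{Leech}. Proposition~\ref{prop:area} adapts this method to separations that depend on the edge lengths. The only computer-assisted ingredient is the published Theorem~\ref{thm:annulus} below. All our own numerical estimates can be checked with a pocket calculator.

\section{Proof of the main result}

Angles are measured in radians, and $1\dg$ stands for $\pi/180$. We write $x_+=\max(x,0)$. The closed cap of the unit sphere $S^2$ with center $u$ and angular radius $r$ is denoted by $B(u,r)$, and its area by
\[
C(r)=2\pi(1-\cos r).
\]
We use two known results. The first is the \emph{local annulus inequality}, rescaled by a factor $1/2$. It is proved in \citet{DSP} and was formally verified by \citet[Section~4.2]{Flyspeck}.

\begin{theorem}\label{thm:annulus}
Let $Y\subset\R^3$ be a finite set whose points are at mutual distances at least $1$ and satisfy $1\le |y|\le 1.26$. Then
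\[
\sum_{y\in Y}\frac{1.26-|y|}{0.26}\le 12 .
\]
\end{theorem}

The second is the spherical isoperimetric inequality of L\'evy and Schmidt; see \citet{FLM} for a proof.

\begin{theorem}\label{thm:iso}
If a nonempty closed set $U\subseteq S^2$ has area $C(R)$, where $0\le R\le\pi$, then for every $w\ge0$ its closed $w$-neighborhood has area at least $C(\min(R+w,\pi))$.
\end{theorem}

Consider a realization of a tree in $\R^3$ and a vertex $v$ of degree $n\in\{11,12\}$. Number its neighbors $c_1,\dots,c_n$ so that the lengths $a_i=|c_i-v|$ satisfy $a_1\ge\dots\ge a_n$. Then $\mu(v)=a_n/a_1$. Put $u_i=(c_i-v)/a_i$, and let $\theta_{ij}$ be the angle between $u_i$ and $u_j$. For $i<j$ define the \emph{slack}
\[
\tau_{ij}=\frac{a_j}{a_i}-2\cos\theta_{ij}.
\]
The law of cosines reads
\begin{equation}\label{eq:cos}
|c_i-c_j|^2=a_i^2+a_ia_j\tau_{ij},
\end{equation}
so $\tau_{ij}\ge0$ by \eqref{eq:mst}. Since the derivative of $\arccos$ is at most $-1$, we have
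\begin{equation}\label{eq:angle}
\theta_{ij}\ \ge\ \arccos\frac{a_j}{2a_i}+\frac{\tau_{ij}}2 .
\end{equation}
For $t\ge 0$, we measure the nearly tight inequalities at $v$ by
\[
S_t(v)=\sum_{i<j}(t-\tau_{ij})_+ .
\]
Note that $S_0(v)=0$.

\subsection{Few inequalities are nearly tight}

\begin{proposition}\label{prop:slack}
Let $0<t\le 1/2$. Suppose that $v$ and all its neighbors have degree $n\in\{11,12\}$, and that $\mu(c_j)\ge t$ for all $j$. Then
\[
S_t(v)\le (n-1)(12-n)\,t .
\]
\end{proposition}

\begin{proof}
Fix $j\ge2$ and let $I=\{i<j:\tau_{ij}<t\}$. Let $Q$ consist of the $n$ neighbors of $c_j$, including $v$, and of the points $c_i$ with $i\in I$. We assign a scale $m_p$ to each $p\in Q$: for a neighbor $p$ of $c_j$ let $m_p=|p-c_j|$, and for $p=c_i$ let $m_p=a_i$. For distinct $p,q\in Q$,
\begin{equation}\label{eq:scales}
|p-q|\ge\max(m_p,m_q).
\end{equation}
Indeed, if $\{p,q\}=\{v,c_i\}$, then both sides equal $a_i$. In every other case, the path from $p$ to $q$ contains an edge of length $m_p$ and an edge of length $m_q$, so \eqref{eq:mst} applies. Moreover, $m_p\ge ta_j$ for all $p\in Q$, because $\mu(c_j)\ge t$ and $a_i\ge a_j$ for $i\in I$.

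Put $y_p=(p-c_j)/m_p$. This is a unit vector if $p$ is a neighbor of $c_j$, while \eqref{eq:cos} gives $|y_{c_i}|^2=1+a_j\tau_{ij}/a_i$. Hence, for all $p\in Q$,
\begin{equation}\label{eq:excess}
m_p\ \le\ m_p|y_p|^2\ \le\ m_p+ta_j .
\end{equation}
Let $p\ne q$, with $m_p\ge m_q$. Expanding both sides shows that
\[
|p-q|^2=m_pm_q\,|y_p-y_q|^2+(m_p-m_q)\bigl(m_p|y_p|^2-m_q|y_q|^2\bigr).
\]
By \eqref{eq:excess}, the last factor is at most $m_p+ta_j-m_q\le m_p$. With \eqref{eq:scales} we obtain
\[
m_p^2\le m_pm_q\,|y_p-y_q|^2+(m_p-m_q)m_p,
\]
that is, $|y_p-y_q|\ge1$.

For $i\in I$ we have $1\le|y_{c_i}|\le1+\tau_{ij}/2<1.26$. Theorem~\ref{thm:annulus} therefore applies to the points $y_p$ and gives
\[
n+\sum_{i\in I}\Bigl(1-\frac{\tau_{ij}}{0.52}\Bigr)\le12 .
\]
As $t<0.52$, it follows that $\sum_{i\in I}(t-\tau_{ij})\le(12-n)t$. Now sum over $j=2,\dots,n$.
\end{proof}

\subsection{Edge lengths and spherical caps}

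By \eqref{eq:angle}, edges of different lengths form an angle larger than $60\dg$. We first bound the extra angle from below by a difference of \emph{heights}.

\begin{lemma}\label{lem:heights}
Write $\mu=\mu(v)$. There are numbers $h_1\ge\dots\ge h_n$ with $h_6=0$ such that
\begin{gather}
\theta_{ij}\ge60\dg+|h_i-h_j|+\tau_{ij}/2\qquad(i<j),\label{eq:sep}\\
h_1-h_n=30\dg-\arcsin\frac{\mu}{2},\qquad
\max(h_1,-h_n)\ge30\dg-\arcsin\frac{\sqrt\mu}{2}.\label{eq:spread}
\end{gather}
\end{lemma}

\begin{proof}
For $z\ge0$ let
\[
g(z)=\arccos(e^{-z}/2)-60\dg=30\dg-\arcsin(e^{-z}/2).
\]
We have $g(0)=0$ and $g'(z)=(4e^{2z}-1)^{-1/2}$, so $g$ is increasing, concave and subadditive. Put $X=\log(a_1/a_6)$ and $Y=\log(a_6/a_n)$, so that $e^{-X-Y}=\mu$.

Suppose that $X\ge Y$. Choose $\alpha,\beta\ge0$ with $\alpha X=g(X)$ and $\beta Y=g(X+Y)-g(X)$, and define
\[
h_i=\alpha\log(a_i/a_6)\quad(i\le6),\qquad h_i=\beta\log(a_i/a_6)\quad(i\ge6).
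\]
The function $g(x+y)-\alpha x-\beta y$ is concave on $[0,X]\times[0,Y]$. It vanishes at $(0,0)$, $(X,0)$ and $(X,Y)$, and it is nonnegative at $(0,Y)$ by subadditivity. So it is nonnegative on the whole rectangle. This gives $h_i-h_j\le g(\log(a_i/a_j))$ for all $i<j$, and \eqref{eq:sep} follows from \eqref{eq:angle}. Also $h_1-h_n=g(X+Y)$ and $h_1=g(X)\ge g((X+Y)/2)$, which gives \eqref{eq:spread}.

If $X<Y$, take $\beta Y=g(Y)$ and $\alpha X=g(X+Y)-g(Y)$, and argue symmetrically.
\end{proof}

We will place overlapping caps at the points $u_i$ and enlarge them according to the heights. For the rest of the proof, fix
\[
s=37\dg,\qquad \kappa=0.92,\qquad r_*=s+\kappa\cdot30\dg=64.6\dg,\qquad\lambda=0.1313 .
\]
To six decimals, $\sin s=0.601815$, $\cos s=0.798636$, $\sin r_*=0.903335$ and $\cos r_*=0.428935$. In particular,
\begin{equation}\label{eq:const}
C(s)>1.2652,\qquad C(r_*)<3.59,\qquad C(r_*)-C(s)>2.322 .
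\end{equation}
The next two lemmas bound the size and the number of the overlaps.

\begin{lemma}\label{lem:lens}
Let $x,y,\tau\ge0$ and $x+y\le30\dg$. If two caps have radii $s+\kappa x$ and $s+\kappa y$, and their centers are at distance at least $60\dg+x+y+\tau/2$, then their intersection has area at most $\lambda(1-2\tau)_+$.
\end{lemma}

\begin{proof}
Let $\Lambda(r,r',\theta)$ be the area of the intersection of caps of radii $r,r'$ whose centers are at distance $\theta$. When the boundary circles cross, let $\varphi$ be the angle, at the center of the first cap, between the other center and a crossing point. The arc of the first circle inside the second cap has length $2\varphi\sin r$. Integrating the normal velocity along this arc gives
\begin{equation}\label{eq:deriv}
\frac{\partial\Lambda}{\partial r}=2\varphi\sin r,\qquad
\frac{\partial\Lambda}{\partial\theta}=-\int_{-\varphi}^{\varphi}\cos\xi\,\sin r\,d\xi=-2\sin\varphi\sin r .
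\end{equation}
Put $\delta=\tau/2$. If $\delta\ge14\dg$, our caps have disjoint interiors, so let $\delta<14\dg$. As $\Lambda$ is nonincreasing in $\theta$, we may assume that the distance of the centers equals $60\dg+x+y+\delta$. We may also assume that $x\ge y$.

\emph{The case $x=y=0$.} Here $\cos\varphi=\tan(\theta/2)/\tan s$. By \eqref{eq:deriv}, the function $\Lambda(s,s,\theta)$ is convex on $[60\dg,74\dg]$, and it vanishes at $74\dg$. The Gauss--Bonnet formula gives
\[
\Lambda(s,s,60\dg)=2\pi-4\arcsin\frac{\sin30\dg}{\sin s}-4\cos s\,\arccos\frac{\tan30\dg}{\tan s}=0.13127\ldots<\lambda .
\]
Since $14\dg<1/4$, we get $\Lambda(s,s,60\dg+\delta)\le\lambda(1-\delta/14\dg)\le\lambda(1-2\tau)$.

\emph{The general case.} Start from $(r,r',\theta)=(s,s,60\dg+\delta)$. Move with velocity $(\kappa,\kappa,2)$ for time $y$, and then with velocity $(\kappa,0,1)$ for time $x-y$. This ends at the given pair of caps, so it suffices to show that $\Lambda$ does not increase.

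Throughout the motion, $s\le r'\le r\le r_*$, $r+r'\le101.6\dg$ and $\theta>r-r'$. The quantity $p=r+r'-\theta$ is at most $14\dg$ and decreases. Once $p\le 0$, the area $\Lambda$ stays zero. While $p>0$, the circles cross, and the half-angle formula of spherical trigonometry gives
\[
\sin^2\frac\varphi2=\frac{\sin\frac p2\,\sin\frac{\theta+r'-r}2}{\sin r\,\sin\theta}
\le\frac{\sin\frac p2}{2\sin r\cos\frac\theta2}
\le\frac{\sin\frac p2}{\sin(\theta+\frac p2)+\sin\frac p2}.
\]
The last step uses $(\theta+p)/2\le r<90\dg$. Now $\theta+p/2=r+r'-p/2$ lies in $[67\dg,101.6\dg]$, so
\[
\sin^2\frac\varphi2\le\frac{\sin7\dg}{\sin67\dg+\sin7\dg}<0.11692<\sin^220\dg .
\]
Thus $\varphi<40\dg$, and $\sin\varphi/\varphi>\sin40\dg/40\dg>0.9207>\kappa$. By \eqref{eq:deriv}, the rate of change of $\Lambda$ is $4\sin r\,(\kappa\varphi-\sin\varphi)$ in the first stage, where $r=r'$, and $2\sin r\,(\kappa\varphi-\sin\varphi)$ in the second. Both are negative.
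\end{proof}

\begin{lemma}\label{lem:planar}
At most $3n-6$ pairs $i<j$ satisfy $\theta_{ij}<2s+|h_i-h_j|$.
\end{lemma}

\begin{proof}
Call such a pair \emph{close}, and join its two points by the shorter great circle arc. We claim that for a close pair $i,j$ and any $k\ne i,j$, the distance from $u_k$ to this arc is larger than
\[
\sigma=s+\eta,\qquad\text{where }\eta=|h_i-h_j|/2\le15\dg .
\]
By the triangle inequality, there are $x,y\ge0$ with $x+y=2\eta$, $x\le|h_k-h_i|$ and $y\le|h_k-h_j|$. Put $A=\cos(60\dg+x)$ and $A'=\cos(60\dg+y)$. These numbers are nonnegative, and \eqref{eq:sep} gives $\langle u_k,u_i\rangle\le A$ and $\langle u_k,u_j\rangle\le A'$. By the sum-to-product formulas,
\[
\frac{A+A'}2\le\cos(60\dg+\eta),\qquad\frac{|A-A'|}2\le\sin\eta .
\]
A point of the arc has the form $z=\alpha u_i+\beta u_j$ with $\alpha,\beta\ge0$. As $\theta_{ij}<2\sigma$, we have
\[
1=|z|^2\ge(\alpha+\beta)^2\cos^2\sigma+(\alpha-\beta)^2\sin^2\sigma .
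\]
The Cauchy--Schwarz inequality now yields
\[
\langle u_k,z\rangle\le(\alpha+\beta)\frac{A+A'}2+(\alpha-\beta)\frac{A-A'}2
\le\left(\frac{\cos^2(60\dg+\eta)}{\cos^2\sigma}+\frac{\sin^2\eta}{\sin^2\sigma}\right)^{1/2}.
\]
We have to show that the right-hand side is less than $\cos\sigma$. For $0\le\eta\le\pi/12$,
\begin{gather*}
0\le\frac{\cos(60\dg+\eta)}{\cos\sigma}=\cos23\dg-\sin23\dg\tan\sigma\le0.63-0.6\,\eta,\\
\frac{\sin^2\eta}{\sin^2\sigma}\le\frac{\sin^215\dg}{\sin^252\dg}<0.11,\qquad
\cos^2\sigma\ge\cos^2s-\eta>0.63-\eta .
\end{gather*}
The first bound follows from concavity and the tangent line at $\eta=0$, the second from monotonicity, and the third from $(\cos^2)'\ge-1$. The convex function
\[
(0.63-0.6\,\eta)^2+0.11-(0.63-\eta)
\]
is less than $-0.03$ at both $\eta=0$ and $\eta=\pi/12$, so it is negative in between. This proves the claim.

By the claim, no arc passes through a third point $u_k$. Hence two arcs with a common endpoint meet only there. Suppose that the arcs of two disjoint close pairs $i,j$ and $k,l$ meet, where $|h_i-h_j|\ge|h_k-h_l|$. Applying the claim to $u_k$ and to $u_l$ gives $\theta_{kl}>2s+|h_i-h_j|$, so $k,l$ is not close, a contradiction. The close pairs therefore form a simple planar graph, and Euler's formula gives the bound.
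\end{proof}

\subsection{An area inequality}

Define the increasing function
\[
\psi(\mu)=0.9\sqrt\mu+1.78\,\mu .
\]

\begin{proposition}\label{prop:area}
Let $v$ have degree $n\in\{11,12\}$. There is a number $\Gamma(v)\ge0$ such that for all $0\le t\le1/2$,
\begin{equation}\label{eq:area}
4\pi\ \ge\ nC(s)+\Gamma(v)-\lambda\bigl[(3n-6)(1-2t)+2S_t(v)\bigr],
\end{equation}
and such that
\begin{equation}\label{eq:gamma}
\Gamma(v)\ge2.322-\psi(\mu(v))\qquad\text{if }\mu(v)\le1/2 .
\end{equation}
\end{proposition}

\begin{proof}
Take the heights from Lemma~\ref{lem:heights} and put
\[
\Gamma(v)=C(s+\kappa h_1)+C(s+\kappa|h_n|)-2C(s)\ge0 .
\]

\emph{Step 1: the overlaps.} For $i\neq j$, let $\ell_{ij}$ be the maximum of
\[
\area\bigl(B(u_i,s+\kappa x)\cap B(u_j,s+\kappa y)\bigr)
\]
over all $x,y\ge0$ with $x+y\le|h_i-h_j|$. By Lemma~\ref{lem:planar}, at most $3n-6$ pairs have $\ell_{ij}>0$. By \eqref{eq:sep} and Lemma~\ref{lem:lens}, for $i<j$,
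\[
\ell_{ij}\le\lambda(1-2\tau_{ij})_+\le\lambda\bigl[(1-2t)+2(t-\tau_{ij})_+\bigr].
\]
Hence
\begin{equation}\label{eq:overlaps}
\sum_{i<j}\ell_{ij}\le\lambda\bigl[(3n-6)(1-2t)+2S_t(v)\bigr].
\end{equation}
The choice $t=0$ shows that this sum is at most $30\lambda$.

\emph{Step 2: the two sides of the median.} Let $J$ be one of the sets $J^+=\{1,\dots,5\}$ and $J^-=\{7,\dots,n\}$, and put
\[
U_J=\bigcup_{i\in J}B(u_i,s+\kappa|h_i|),\qquad H_J=\max_{i\in J}|h_i| .
\]
We claim that
\begin{equation}\label{eq:side}
\area U_J\ \ge\ C(s+\kappa H_J)+(|J|-1)\,C(s)-\sum_{\substack{i,j\in J\\ i<j}}\ell_{ij}.
\end{equation}

We first need an upper bound on $\area U_J$. There are at least six indices $j\notin J$, and each satisfies $|h_i|\le|h_i-h_j|$ for all $i\in J$. Adding the caps $B(u_j,s)$ with $j\notin J$ to $U_J$, and subtracting the pairwise overlaps, gives $4\pi\ge\area U_J+6C(s)-30\lambda$. By \eqref{eq:const}, $6C(s)-30\lambda>3.65>C(r_*)$. Thus
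\begin{equation}\label{eq:upper}
\area U_J<4\pi-C(r_*)=C(\pi-r_*).
\end{equation}

Write $J=\{i_1,\dots,i_m\}$, ordered so that $b_k=|h_{i_k}|$ is nonincreasing, and set $b_{m+1}=0$. Put $r_k=s+\kappa(b_1-b_k)$, so that $s=r_1\le\dots\le r_{m+1}=s+\kappa H_J\le r_*$. For $1\le k\le m$ define
\[
V_k=\bigcup_{l\le k}B\bigl(u_{i_l},s+\kappa(b_l-b_k)\bigr),\qquad
N_k=\bigcup_{l\le k}B\bigl(u_{i_l},s+\kappa(b_l-b_{k+1})\bigr).
\]
Then $V_1=B(u_{i_1},s)$ and $N_m=U_J$. For $k<m$ we have $V_{k+1}=N_k\cup B(u_{i_{k+1}},s)$, and therefore
\begin{equation}\label{eq:add}
\area V_{k+1}-\area N_k\ge C(s)-\sum_{l\le k}\ell_{i_li_{k+1}} .
\end{equation}

The set $N_k$ is the closed $w$-neighborhood of $V_k$, where $w=r_{k+1}-r_k$. Write $\area V_k=C(R)$. Then $R\ge r_k$, since $V_k$ contains a cap of radius $r_k$. As $N_k\subseteq U_J$, Theorem~\ref{thm:iso} and \eqref{eq:upper} give $R+w<\pi-r_*$ and $\area N_k\ge C(R+w)$. For $0\le\xi\le w$ it follows that
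\[
r_k+\xi\ \le\ R+\xi\ \le\ \pi-(r_k+\xi),
\]
so $\sin(R+\xi)\ge\sin(r_k+\xi)$. Integrating over $\xi$, we obtain
\begin{equation}\label{eq:grow}
\area N_k-\area V_k\ge C(R+w)-C(R)\ge C(r_{k+1})-C(r_k).
\end{equation}
Summing \eqref{eq:add} and \eqref{eq:grow} over $k$ proves \eqref{eq:side}.

\emph{Step 3: the whole sphere.} Consider the three sets $U_{J^+}$, $B(u_6,s)$ and $U_{J^-}$. If $i$ and $j$ belong to different sets among $J^+$, $\{6\}$ and $J^-$, then $|h_i|+|h_j|=|h_i-h_j|$. So the corresponding caps overlap in area at most $\ell_{ij}$. The union of the three sets has area at most $4\pi$, and \eqref{eq:side} gives
\[
4\pi\ge nC(s)+\Gamma(v)-\sum_{i<j}\ell_{ij}.
\]
Together with \eqref{eq:overlaps}, this proves \eqref{eq:area}.

\emph{Step 4: the size of $\Gamma(v)$.} Let $\mu=\mu(v)$. By \eqref{eq:spread}, the larger of $h_1$ and $|h_n|$ equals $30\dg-\alpha$ and the smaller equals $\alpha-\beta$, where $\alpha\le\arcsin(\sqrt\mu/2)$ and $\beta=\arcsin(\mu/2)$. The function $C$ is convex on $[0,\pi/2]$. Its tangent lines at $r_*$ and at $s$ give
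\begin{align*}
\Gamma(v)&\ge C(r_*)-C(s)-2\pi\kappa\,\alpha\sin r_*+2\pi\kappa\,(\alpha-\beta)\sin s\\
&\ge2.322-1.743\arcsin\frac{\sqrt\mu}2-3.479\arcsin\frac\mu2 .
\end{align*}
By convexity, $\arcsin z\le1.023\,z$ for $0\le z\le1/\sqrt8$. For $\mu\le1/2$, this yields \eqref{eq:gamma}.
\end{proof}

\subsection{Propagation toward the root}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Suppose that $T(11,12)$ has a realization. Let $v$ be a vertex of degree $11$ and let $0\le t\le1/2$. Assume that either $t=0$, or all neighbors of $v$ have degree $11$ and satisfy $\mu\ge t$. Then $S_t(v)\le10t$, trivially in the first case and by Proposition~\ref{prop:slack} in the second. Inequality \eqref{eq:area} gives
\[
12.567>4\pi\ge11\cdot1.2652+\Gamma(v)-0.1313\,(27-34t),
\]
and hence
\begin{equation}\label{eq:budget}
\Gamma(v)<2.195-4.46\,t .
\end{equation}
Combining this with \eqref{eq:gamma}, we find that
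\begin{equation}\label{eq:step}
\mu(v)>1/2\qquad\text{or}\qquad\psi(\mu(v))>0.127+4.46\,t .
\end{equation}

Let $t_0=0$, and let $t_1,\dots,t_{11}$ be as in the following table. The table shows that $\psi(t_k)<0.127+4.46\,t_{k-1}$ for every $k$.
\[
\begin{array}{r|c|c|c}
k&t_k&\psi(t_k)\text{, rounded up}&0.127+4.46\,t_{k-1}\text{, rounded down}\\\hline
1&0.013&0.1258&0.1270\\
2&0.024&0.1822&0.1849\\
3&0.035&0.2307&0.2340\\
4&0.048&0.2827&0.2831\\
5&0.063&0.3381&0.3410\\
6&0.083&0.4071&0.4079\\
7&0.110&0.4943&0.4971\\
8&0.150&0.6156&0.6176\\
9&0.213&0.7946&0.7960\\
10&0.318&1.0736&1.0769\\
11&0.500&1.5264&1.5452
\end{array}
\]

We prove by induction on $k=1,\dots,11$ that $\mu(v)>t_k$ for every vertex $v$ of depth at most $12-k$. For $k=1$, this follows from \eqref{eq:step} with $t=0$, because $\psi$ is increasing. For $k\ge2$, the neighbors of $v$ have depth at most $12-(k-1)\le11$. They therefore have degree $11$ and satisfy $\mu>t_{k-1}$. Now \eqref{eq:step} with $t=t_{k-1}$ gives $\mu(v)>t_k$.

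In particular, $\mu>1/2$ at all neighbors of the root. At the root, \eqref{eq:budget} with $t=1/2$ gives $\Gamma<-0.035$, which contradicts $\Gamma\ge0$.

Next suppose that $T(12,2)$ has a realization. At a vertex $v$ of degree $12$ with $S_t(v)=0$, inequality \eqref{eq:area} gives
\begin{equation}\label{eq:twelve}
\Gamma(v)<12.567-12\cdot1.2652+0.1313\,(30-60t)<1.324-7.87\,t .
\end{equation}
Take $t=0$ and use \eqref{eq:gamma}. Every vertex of degree $12$ then satisfies $\mu>1/2$ or $\psi(\mu)>0.998$. As $\psi(1/4)=0.895$, we have $\mu>1/4$ in both cases. Proposition~\ref{prop:slack} now shows that $S_{1/4}=0$ at the root. There, \eqref{eq:twelve} with $t=1/4$ gives $\Gamma<0$, again a contradiction.
\end{proof}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:king} and~\ref{thm:trees}.

\section{Discussion}

\subsection{Improving the results about trees}

The degree in Theorem~\ref{thm:main} is sharp, but we make no such claim about the sizes of the trees in Theorem~\ref{thm:trees}. The least $R$ for which $T(11,R)$ has no realization lies between $2$ and $12$, and we expect it to be near the lower end. For degree $12$, the depth $2$ is optimal, since the star $T(12,1)$ is realizable.

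Theorem~\ref{thm:trees} also shows that deciding realizability in $\R^3$ is a nontrivial problem for trees of maximum degree $11$ and for trees of maximum degree $12$. We have not determined its complexity. The planar theorem of \citet{EW} suggests that it may be NP-hard.

\subsection{Extending the method}

The rescaling in the proof of Proposition~\ref{prop:slack}, which turns nearly tight inequalities into a packing in a thin annulus, works in every dimension. Dimension three enters through Theorem~\ref{thm:annulus} and through the estimates on $S^2$, in particular the planarity in Lemma~\ref{lem:planar}. To find the threshold in $\R^4$ by this method, one would need substitutes for both.

\end{document}
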